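\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumerate}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title[Contracting the pure states of a UHF algebra]{Contracting the Pure State Space of a UHF Algebra by Purification}
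\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Beaudry, Hermele, Moreno, Pflaum, Qi and Spiegel that the pure states of a UHF algebra form a simply connected space in the weak$^*$ topology. We show that the space is in fact contractible. The contraction is given by a formula: restrict a state to finitely many sites, purify the restriction using other sites, and interpolate between consecutive purifications. The original theorem also asserts that the nullhomotopy of a loop can be implemented by elements of the algebra. We recover this refinement with a second short argument, based on rank-one idempotents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The observables of an infinite quantum spin system form a UHF algebra $\fA$, and a parametrized family of ground states is naturally modeled by a weak$^*$ continuous map into the pure state space $\sP(\fA)$. Motivated by Kitaev's conjecture on invertible phases of matter, Beaudry, Hermele, Moreno, Pflaum, Qi and Spiegel \cite{BHM} developed a homotopy theory of such families, with $\sP(\fA)$ as its universal example. Path connectedness of this space was known from work of Eilers \cite{Eilers}. They proved that it is simply connected \cite[Thm.~4.21]{BHM}, and left its weak homotopy type open.

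Their proof, which is reproduced in \cite{SpiegelThesis}, disentangles a loop of states one site at a time. Most of the work goes into a single site. There, one constructs local families of unitaries with the help of the von Neumann entropy, corrects their phases, and lowers the rank of a supporting projection by induction. Spiegel--Pflaum \cite{SP} later showed that all homotopy groups of $\sP(\fA)$ vanish, and did so for every nonelementary, simple, separable $C^*$-algebra of real rank zero. Their argument rests on two selection theorems of Michael, on Kadison transitivity and on the excision theorem of Akemann--Anderson--Pedersen. They describe it as a more complicated proof of the result on the fundamental group.

\bigskip

Both proofs push a given family of states towards the base point, and so must make continuous choices adapted to that family. We go the other way. Starting from a fixed state, we build better and better pure approximations to an arbitrary state $\omega$, by one formula that works for all $\omega$ at once. This gives the following result.

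\begin{thm*}[\ref{thm:contractible}]
The pure state space of an infinite-dimensional UHF algebra is contractible in the weak$^*$ topology. In particular, it is simply connected.
\end{thm*}

The idea is as follows. The restriction of $\omega$ to the first $n$ sites is a density matrix $\varrho_n$. Its square root gives a purification $\Psi_n(\omega)$, whose auxiliary system we place on sites beyond the $n$th. If different values of $n$ use different auxiliary sites, then the superposition
\[
\sqrt{1-\theta}\,\Psi_n(\omega)+\sqrt{\theta}\,\Psi_{n+1}(\omega),\qquad 0\leq\theta\leq 1,
\]
still agrees with $\omega$ on the first $n$ sites. At $n=0$ nothing depends on $\omega$, and as $n\to\infty$ we recover $\omega$. Apart from the textbook fact that vector states of irreducible representations are pure, the only real input is continuity of the square root of a positive matrix.

The statements of \cite{BHM} about the lattice spaces $\sP_\Gamma(\cK)$ and $\sP_\Gamma(\cK^{\otimes\infty})$ follow, and are given in Corollary~\ref{cor:lattice}. The precise form of \cite[Thm.~4.21]{BHM} contains one more assertion, which contractibility does not imply. It says that a loop of states, pure or not, can be contracted by acting on it with elements of $\fA$. We prove this as well. The notation is explained in Sections~\ref{sec:prelim} and~\ref{sec:lift}.

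\begin{thm*}[\ref{thm:lift}]
Every loop $\psi$ of states based at the product state $\omega_0$ has a based nullhomotopy of the form $H(t,s)=A_{t,s}\cdot\psi_t$ for $s<1$, where $A\colon I\times[0,1)\to\fA$ is norm continuous.
\end{thm*}

For this we keep the site-by-site scheme of \cite{BHM}, but replace the entire construction at each site by a single idempotent $|e_0\rangle\langle\xi_t|$. The vector $\xi_t$ only has to avoid the kernel of a density matrix. The two theorems are proved independently, and neither uses a result of \cite{BHM} or \cite{SP}.

\bigskip

Several of the ingredients are old. Purification by the square root of a density matrix is standard; see Powers--St{\o}rmer \cite{PS} and Woronowicz \cite{Wor}. Purifying a finite region with the remaining sites is a familiar way to see Glimm's theorem that $\sP(\fA)$ is dense in the state space \cite{Glimm}, and our contraction is a continuous version of that argument. The device of concatenating infinitely many homotopies, in such a way that each local expectation value eventually stops changing, is taken from \cite{BHM}, where the inspiration is credited to Kishimoto--Ozawa--Sakai \cite{KOS}. What we add is the interpolation between purifications and the use of idempotents. We have not found the contractibility of $\sP(\fA)$, as opposed to its weak contractibility, in the literature. We do not treat the larger class of algebras covered by \cite{SP}.

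\begin{convention}
The state space $\sS(\fA)$ and its subspaces always carry the weak$^*$ topology. Inner products are linear in the second variable, and $I=[0,1]$. It is convenient to let homotopies run over the compact interval $[0,\infty]$, which we identify with $I$ by $s\mapsto s/(1+s)$.
\end{convention}

\section{UHF algebras and their states}\label{sec:prelim}

In this section, we fix notation and record a criterion for continuity.

\subsection{The vacuum representation}
Let $\fA$ be an infinite-dimensional UHF algebra. We may write
\[
\fA=\bigotimes_{i\geq1}M_{k_i}(\C),\qquad k_i\geq 2,
\]
as in \cite[\S12.1]{KR}, and we call the indices $i$ \emph{sites}. Let $e_0,\dots,e_{k_i-1}$ be the standard basis of $\C^{k_i}$. Put $\cH_n=\C^{k_1}\otimes\cdots\otimes\C^{k_n}$, and let $\fA_n\cong\fB(\cH_n)$ be the subalgebra of $\fA$ supported on the first $n$ sites. Thus $\cH_0=\C$ and $\fA_0=\C\1$, and $\bigcup_n\fA_n$ is dense in $\fA$.

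Let $\cH$ be the Hilbert space with orthonormal basis the tensors
\[
e_{j_1}\otimes e_{j_2}\otimes\cdots,\qquad j_i=0\text{ for all but finitely many }i.
\]
For each $n$ it factors as $\cH=\cH_n\otimes\cH_{>n}$. Letting $\fA_n$ act on the first factor defines a representation of $\fA$ on $\cH$. The \emph{vacuum} $\Omega=e_0\otimes e_0\otimes\cdots$ is a cyclic vector, and we denote the product state that it represents by $\omega_0$.

Let $P_n\in\fA_n$ be the projection onto $e_0^{\otimes n}$, with $P_0=\1$. On $\cH$, the $P_n$ converge strongly to the projection onto $\C\Omega$. An operator commuting with $\fA$ therefore has the cyclic vector $\Omega$ as an eigenvector, and so is a scalar. Hence the representation is irreducible, and every unit vector of $\cH$ represents a pure state \cite[\S10.2]{KR}.

\subsection{Continuity at infinity}
We will use the following observation twice.

\begin{lemma}\label{lem:infinity}
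Let $X$ be a topological space, and let $h\colon X\times[0,\infty)\to\sS(\fA)$ and $g\colon X\to\sS(\fA)$ be continuous. Suppose that $h(x,s)$ agrees with $g(x)$ on $\fA_n$ whenever $s\geq n$. Then setting $h(x,\infty)=g(x)$ extends $h$ continuously to $X\times[0,\infty]$.
\end{lemma}

\begin{proof}
Since states have norm one and $\bigcup_n\fA_n$ is dense, it is enough to show that $h(x,s)(B)$ is continuous for $B\in\fA_n$. This function is continuous on the open set $X\times[0,\infty)$, and it equals $g(x)(B)$ on the open set $X\times(n,\infty]$.
\end{proof}

\section{The homotopy type of the pure state space}\label{sec:contraction}

In this section, we construct the contraction and then apply it to spin systems on a lattice.

\subsection{Contraction by purification}

\begin{theorem}\label{thm:contractible}
Let $\fA$ be an infinite-dimensional UHF algebra. There is a continuous map $h\colon\sS(\fA)\times[0,\infty]\to\sS(\fA)$ such that
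\begin{enumerate}[(a)]
\item $h(\omega,0)$ does not depend on $\omega$,
\item $h(\omega,s)$ is pure for all $s<\infty$, and
\item $h(\omega,\infty)=\omega$.
\end{enumerate}
Consequently, $\sP(\fA)$ is contractible, and in particular simply connected.
\end{theorem}

\begin{proof}
For each $n\geq0$, fix an orthonormal basis $(v_{n,j})_j$ of $\cH_n$. Assign to each of the countably many pairs $(n,j)$ a site $m(n,j)>n$, using no site twice. Let $f_{n,j}\in\cH_{>n}$ be the basis tensor with $e_1$ at the site $m(n,j)$ and $e_0$ at all other sites.

Given $\omega\in\sS(\fA)$, let $\varrho_n$ be the density matrix of $\omega|_{\fA_n}$, and define
\[
\Psi_n(\omega)=\sum_j\varrho_n^{1/2}v_{n,j}\otimes f_{n,j}\ \in\ \cH_n\otimes\cH_{>n}=\cH .
\]
The entries of $\varrho_n$ are values of $\omega$, and the square root is continuous on positive matrices. So $\Psi_n\colon\sS(\fA)\to\cH$ is continuous for the norm of $\cH$.

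Let $B\in\fA_n$. Since the vectors $(f_{n,j})_j$ are orthonormal,
\begin{equation}\label{eq:diagonal}
\langle\Psi_n(\omega),B\Psi_n(\omega)\rangle=\tr\big(\varrho_n^{1/2}B\varrho_n^{1/2}\big)=\omega(B).
\end{equation}
Moreover, $B\Psi_n(\omega)$ has $e_0$ at all of the sites $m(n+1,j)$, whereas each summand of $\Psi_{n+1}(\omega)$ has $e_1$ at one of them. Therefore
\begin{equation}\label{eq:cross}
\langle\Psi_{n+1}(\omega),B\Psi_n(\omega)\rangle=0.
\end{equation}

For $s=n+\theta$ with $0\leq\theta\leq1$, put
\[
\Psi(\omega,s)=\sqrt{1-\theta}\,\Psi_n(\omega)+\sqrt{\theta}\,\Psi_{n+1}(\omega).
\]
These formulas match at the integers and define a continuous map from $\sS(\fA)\times[0,\infty)$ to $\cH$. Applying \eqref{eq:diagonal} for $n$ and $n+1$, and \eqref{eq:cross} for $B$ and $B^*$, we obtain
\[
\langle\Psi(\omega,s),B\Psi(\omega,s)\rangle=(1-\theta)\,\omega(B)+\theta\,\omega(B)=\omega(B)\qquad\text{for all }B\in\fA_n.
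\]
The case $B=\1$ shows that $\Psi(\omega,s)$ is a unit vector. Let $h(\omega,s)$ be the pure state it represents. Then $h$ is continuous, and $h(\omega,s)$ agrees with $\omega$ on $\fA_n$ whenever $s\geq n$. By Lemma~\ref{lem:infinity}, $h$ extends continuously by $h(\omega,\infty)=\omega$. Property (a) holds because $\varrho_0=1$ for every $\omega$.

By (b) and (c), $h$ maps $\sP(\fA)\times[0,\infty]$ into $\sP(\fA)$. This restriction is a homotopy from a constant map to the identity.
\end{proof}

\subsection{Quantum spin systems}
We recall the spaces studied in \cite{BHM}. For a countable set $\Gamma$ and a non-zero finite-dimensional Hilbert space $\cK$, let $\sP_\Gamma(\cK)$ be the pure state space of $\bigotimes_{v\in\Gamma}\fB(\cK)$. Fix a pure state of $\fB(\cK)$, and let $\varphi\in\sP_\Gamma(\cK)$ be the product of its copies over $\Gamma$. Then
\[
\sP_\Gamma(\cK^{\otimes\infty})=\colim_i\sP_\Gamma(\cK^{\otimes i}),
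\]
where the colimit is taken along the stacking maps $\omega\mapsto\omega\otimes\varphi$. The CW replacement applied to these spaces in \cite{BHM} does not change their homotopy groups, so we may ignore it.

\begin{cor}\label{cor:lattice}
The spaces $\sP_\Gamma(\cK)$ and $\sP_\Gamma(\cK^{\otimes\infty})$ are simply connected. If $\Gamma$ is infinite, the first is contractible and the second is weakly contractible.
\end{cor}

\begin{proof}
If $\dim\cK=1$, both spaces are points. Otherwise, $\sP_\Gamma(\cK)$ is a complex projective space when $\Gamma$ is finite, and is contractible by Theorem~\ref{thm:contractible} when $\Gamma$ is infinite. This applies equally to each $X_i=\sP_\Gamma(\cK^{\otimes i})$. It thus suffices to show that every map from a sphere to the colimit factors continuously through some $X_i$.

Write $\fB$ and $\fC$ for the algebras with pure state spaces $X_i$ and $X_1$. The map $\sS(\fB)\to\sS(\fB\otimes\fC)$ sending $\omega$ to $\omega\otimes\varphi$ is continuous and has restriction to $\fB$ as a continuous left inverse. As the spaces are Hausdorff, it is a closed embedding. Since $\omega\otimes\varphi$ is pure exactly when $\omega$ is, the map $X_i\to X_{i+1}$ is also a closed embedding. Hence each $X_i$ is a subspace of the colimit.

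Finally, suppose that a compact subset $K$ of the colimit lies in no $X_i$, and choose $x_i\in K\setminus X_i$ for every $i$. Any subset of the infinite set $\{x_0,x_1,\dots\}$ meets each $X_i$ in finitely many points, and so is closed. Thus $K$ has an infinite closed discrete subset, which is impossible.
\end{proof}

\begin{remark}
For $s<\infty$, the vector $\Psi(\omega,s)$ differs from the vacuum on finitely many sites only. It is therefore of the form $U\Omega$ for a unitary $U\in\bigcup_n\fA_n$. So $h$ contracts \emph{every} subspace of $\sS(\fA)$ that contains the states represented by such vectors. In particular, this applies to the spaces of any quantum state type, in the sense of \cite{BHM}, which lives on an infinite lattice and is invariant under local unitaries. The support of $U$ grows with $s$, so the argument says nothing about families subject to uniform locality bounds. For a related discussion of the weak$^*$ topology being too coarse to detect phases, see Mazhar--Shapiro \cite{MS}.
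\end{remark}

\section{Homotopies implemented in the algebra}\label{sec:lift}

In this section, we prove the refined form of the theorem. We use only Section~\ref{sec:prelim}, so this also gives a second proof that $\pi_1(\sP(\fA),\omega_0)$ is trivial.

For $A\in\fA$ and $\omega\in\sS(\fA)$ with $\omega(A^*A)>0$, let $A\cdot\omega$ be the state
\[
(A\cdot\omega)(B)=\frac{\omega(A^*BA)}{\omega(A^*A)}.
\]
It is a vector state in the GNS representation of $\omega$, and so is pure if $\omega$ is. The estimate
\[
|\omega(A)-\omega'(A')|\leq\|A-A'\|+|(\omega-\omega')(A')|
\]
shows that evaluation is jointly continuous. Hence $A\cdot\omega$ is jointly continuous in $A$ and $\omega$ wherever it is defined.

\subsection{Avoiding a moving kernel}
The only choice to be made at a site is provided by the following general position argument.

\begin{lemma}\label{lem:kernel}
Let $\varrho\colon I\to M_k(\C)$ be a path of non-zero matrices such that $\varrho_0e_0\neq0$ and $\varrho_1e_0\neq0$. There is a loop $\xi\colon I\to\C^k$ based at $e_0$ with $\langle\xi_t,e_0\rangle=1$ and $\varrho_t\xi_t\neq0$ for all $t$.
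\end{lemma}

\begin{proof}
Let $E=e_0+e_0^\perp$ and $E_t=E\setminus\ker\varrho_t$. Since $E$ spans $\C^k$, the set $E_t$ is nonempty. It is path connected, because the complex line through two of its points lies in $E$ and meets $\ker\varrho_t$ at most once. Also, a compact subset of $E_t$ is contained in $E_{t'}$ for all $t'$ near $t$.

By compactness of $I$, there are $0=t_0<\dots<t_r=1$ and points $x_1,\dots,x_r$ such that $x_j\in E_t$ for all $t\in[t_{j-1},t_j]$. After splitting off short initial and final intervals, we may take $x_1=x_r=e_0$. For $0<j<r$, join $x_j$ to $x_{j+1}$ by a path $\gamma_j$ in $E_{t_j}$. Choose $\delta>0$ so small that, for each such $j$, we have $t_j+\delta<t_{j+1}$ and $\gamma_j$ lies in $E_t$ for all $t\in[t_j,t_j+\delta]$. Let $\xi$ rest at $x_1$ on $[0,t_1]$, traverse $\gamma_j$ on $[t_j,t_j+\delta]$, and rest at $x_{j+1}$ on $[t_j+\delta,t_{j+1}]$.
\end{proof}

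\subsection{Contraction of loops by idempotents}

\begin{theorem}\label{thm:lift}
Let $\fA$ be an infinite-dimensional UHF algebra and let $\psi\colon I\to\sS(\fA)$ be a loop based at $\omega_0$. There is a norm continuous map $A\colon I\times[0,1)\to\fA$, with $A_{t,0}=\1$ and $\psi_t(A_{t,s}^*A_{t,s})>0$ for all $t$ and $s$, such that
\[
H(t,s)=\begin{cases}A_{t,s}\cdot\psi_t& s<1,\\ \omega_0& s=1\end{cases}
\]
is a based homotopy from $\psi$ to the constant loop. If $\psi$ lies in $\sP(\fA)$, then so does $H$.
\end{theorem}

The plan is to send each site to $e_0$ with a rank-one idempotent. Linear interpolation from $\1$ to an idempotent $q$ requires no further choices: multiplying by $q$ returns $q$ at every stage, so the interpolation cannot annihilate a state unless $q$ does.

\begin{proof}
We construct loops $\xi^n\colon I\to\C^{k_n}$ based at $e_0$, with $\langle\xi^n_t,e_0\rangle=1$, such that the operators
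\[
q^n_t=|e_0\rangle\langle\xi^n_t|\ \text{ at site }n,\qquad Q^n_t=q^n_t\cdots q^1_t,\qquad Q^0_t=\1
\]
satisfy $\psi_t(Q^{n*}_tQ^n_t)>0$ for all $t$. Note that any such $q^n_t$ is idempotent, and that $Q^n_0=Q^n_1=P_n$.

Given $\xi^1,\dots,\xi^n$, let $\varrho_t$ be the density matrix of the restriction of $Q^n_t\cdot\psi_t$ to site $n+1$. It is continuous in $t$, and $\varrho_0=\varrho_1=|e_0\rangle\langle e_0|$ because $P_n\cdot\omega_0=\omega_0$. Let $\xi^{n+1}$ be the loop provided by Lemma~\ref{lem:kernel}. As $\varrho_t$ is positive and does not annihilate $\xi^{n+1}_t$,
\[
\psi_t\big((Q^{n+1}_t)^*Q^{n+1}_t\big)=\psi_t(Q^{n*}_tQ^n_t)\,\langle\xi^{n+1}_t,\varrho_t\xi^{n+1}_t\rangle>0.
\]
This completes the recursion.

We again let $s$ run over $[0,\infty)$. For $s=n+\theta$ with $0\leq\theta\leq1$, define
\[
A_{t,s}=(1-\theta)\,Q^n_t+\theta\,Q^{n+1}_t .
\]
This is continuous in $(t,s)$, and $A_{t,0}=\1$. We have the identities
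\[
q^{n+1}_tA_{t,s}=Q^{n+1}_t\qquad\text{and}\qquad P_nA_{t,s}=A_{t,s}.
\]
The first gives
\[
\|q^{n+1}_t\|^2\,\psi_t(A_{t,s}^*A_{t,s})\geq\psi_t\big((Q^{n+1}_t)^*Q^{n+1}_t\big)>0,
\]
so $A_{t,s}\cdot\psi_t$ is defined and continuous. For $B\in\fA_n$ we have $P_nBP_n=\omega_0(B)P_n$, so the second identity gives $A_{t,s}^*BA_{t,s}=\omega_0(B)A_{t,s}^*A_{t,s}$. Thus $A_{t,s}\cdot\psi_t$ agrees with $\omega_0$ on $\fA_n$ for $s\geq n$. By Lemma~\ref{lem:infinity}, the value $\omega_0$ at $s=\infty$ extends it continuously.

For $t\in\{0,1\}$, the operator $A_{t,s}=(1-\theta)P_n+\theta P_{n+1}$ fixes $\Omega$, so the homotopy is based. Identifying $[0,\infty]$ with $I$ gives $A$ and $H$ as in the statement. The last claim holds because the action of $\fA$ preserves purity and $\omega_0$ is pure.
\end{proof}

\end{document}
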